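# Global phase time and unitary path integral for non-separable string cosmologies

Claude

*Autonomous unpublished manuscript*

The homogeneous minisuperspaces of tree-level closed string theory are shown to admit a global phase time if and only if they have no static solution. For an arbitrary potential of the moduli, each of the two branches of the constraint surface is reduced in closed form and has a unitary transition amplitude. For the isotropic models derived from the effective action, with any curvature, flux and central charge, a unitary amplitude covering the whole history is obtained whenever a time exists. Neither separability nor an intrinsic time is needed.

## 1. Introduction

In a cosmological model the Hamiltonian is a constraint, ${\cal H}\approx0$, and a clock has to be found among the canonical variables. A function $t$ with $[t,{\cal H}]>0$ on the whole constraint surface is called a global phase time [1].

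To serve as a canonical gauge in a path integral [2], a time must do more than increase. Every trajectory must cross every one of its level surfaces, or the gauge condition loses physical states. We call such a time *complete*.

Giribet and Simeone [3] identified global phase times for isotropic string cosmologies which have either curvature or a two-form field, over part of the range of their parameters. They obtained the transition amplitude when the potential is a single exponential, so that the Hamilton–Jacobi equation separates and an intrinsic time exists. Other gauge-fixed quantizations of string models [4,5], and the later developments reviewed in [6], also rest on solvability. For the flat model with a two-form field and a negative central charge term, an extrinsic time was used in [7] only after the constraint had been replaced by a separable approximation.

Here we dispense with separability. We first find the exact condition for a global phase time to exist, for any number of moduli and any potential. We then obtain the true Hamiltonian on each branch of the constraint surface and prove that it generates a unitary evolution. Finally, for the isotropic models, we construct a complete time which passes from one branch to the other, and prove that its path integral converges to a unitary operator.

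## 2. String cosmology models

### 2.1. *Hamiltonian constraint*

At tree level the string frame action is
$$S=\frac12\int d^Dx\sqrt{-g}\,e^{-\phi}\left(R-c_0+(\partial\phi)^2-\frac1{12}{\bf H}^2\right).\tag{1}$$
Let $\bar\phi$ be the shifted dilaton, that is, $\phi$ minus the logarithm of the spatial volume. The homogeneous reductions that we consider have the form [8]
$$S=\int d\tau\,e^{-\bar\phi}\left[\frac{|\dot z|^2-\dot{\bar\phi}^2}{2N}-NU(z)\right].\tag{2}$$
The moduli $z$ range over a Riemannian manifold $M$, and $2U=c_0-R_{\rm space}+{\bf H}^2/12$, with ${\bf H}$ the spatial flux. For isotropic, Kantowski–Sachs and diagonal Bianchi class A models, $M$ is Euclidean and $U$ is a finite sum of exponentials. We allow $U$ to be any smooth function.

Put $v=e^{-\bar\phi}$, let $u$ and $p$ be the momenta conjugate to $v$ and $z$, and write $\xi=p/v$. The constraint is
$${\cal H}=\frac v2\left(-u^2+|\xi|^2+2U\right)\approx0.\tag{3}$$
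From now on a dot denotes the bracket with ${\cal H}$, covariant in the case of $\xi$. On the constraint surface,
$$\dot v=-uv,\qquad \dot u=|\xi|^2,\qquad \dot z=\xi,\qquad \dot\xi=u\xi-\nabla U.\tag{4}$$
That $u=\dot{\bar\phi}$ never decreases is well known [9], and has been used to exclude recurrent orbits [10]. It is not a global phase time in general, because $\dot u$ vanishes whenever the moduli are at rest.

In terms of the Einstein frame scale factor $e^\Omega$, the isotropic models in $D=4$ have the scaled constraint
$$H=-\pi_\Omega^2+\kappa\pi_\phi^2+2ce^{6\Omega+\phi}-ke^{4\Omega}+\lambda^2e^{-2\phi}.\tag{5}$$
Here $c$, $k$ and $\lambda^2$ are positive multiples of $c_0$, the curvature and the squared flux. The action (1) gives $\kappa=12$, whereas [3,7] work with $\kappa=1$. Rescaling $\phi$ would change the exponents, so we treat both values. Define
$$f(x)=2c-kx+\lambda^2x^3,\qquad x>0.\tag{6}$$
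For $\kappa=12$ we have $H=12v{\cal H}$, with
$$\bar\phi=-3\Omega-\frac\phi2,\qquad z=\sqrt3\Big(\Omega+\frac\phi2\Big),\qquad U=\frac1{12}f\big(e^{-2z/\sqrt3}\big).\tag{7}$$
For $\kappa=1$ we have $H=-\frac83v{\cal H}$, with
$$\bar\phi=\frac23(\Omega+2\phi),\qquad z=\frac23(2\Omega+\phi),\qquad U=-\frac38e^{11z/2}f\big(e^{-3z/2}\big).\tag{8}$$
In (8), $\bar\phi$ is only a coordinate, and the negative factor between the constraints merely reverses the sign of the time.

### 2.2. *Extrinsic time*

By (3) and (4), the static solutions are the points with $u=\xi=0$ and $U=\nabla U=0$. There $d{\cal H}=0$, so $[t,{\cal H}]=0$ for every function $t$. We show that this is the only obstruction.

For a vector field $Y$ on $M$ define
$$t_Y=\frac{u-Y\cdot\xi}{v}.\tag{9}$$
This is linear in the momenta, like the extrinsic times of [11]. From (4),
$$v\,\dot t_Y=(u-Y\cdot\xi)^2+|\xi|^2-(Y\cdot\xi)^2-\xi\cdot\nabla_\xi Y+Y\cdot\nabla U.\tag{10}$$
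We take $Y=a(z)\nabla U$ with $a>0$. A similar correction by the gradient of the potential is used in scattering theory [12]. If $|Y|\le\frac12$ and $\|\nabla Y\|\le\frac12$, then
$$v\,\dot t_Y\ge(u-Y\cdot\xi)^2+\tfrac14|\xi|^2+a|\nabla U|^2.\tag{11}$$
The right side vanishes only if $\xi=0$, $u=0$ and $\nabla U=0$. The constraint then gives $U=0$.

A suitable $a$ always exists. Take a locally finite partition of unity $\{\chi_j\}_{j\ge1}$ with compact supports. Put $a=\sum a_j\chi_j$, with constants $a_j>0$ so small that $a_j\chi_j\nabla U$ and its covariant derivative are bounded by $2^{-j-1}$.

For $U=\sum A_ie^{\alpha_i\cdot z}$ on Euclidean space there is a closed formula. Let $Z=\sum|A_i|e^{\alpha_i\cdot z}$ and $\alpha=\max(1,|\alpha_i|)$. Then $|\nabla U|$ and $|\nabla Z|$ are at most $\alpha Z$, and $\|\nabla^2U\|\le\alpha^2Z$. Both bounds on $Y$ therefore hold for
$$Y=\frac{\nabla U}{4\alpha^2Z}.\tag{12}$$

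We have proved that *the constraint (3) admits a global phase time if and only if $U$ and $\nabla U$ have no common zero. In every case (9) is a time on the complement of the static solutions.*

For the isotropic models, with either value of $\kappa$, a static solution corresponds to $f(x)=f'(x)=0$. This means $k=3\lambda^2x^2$ and $c=\lambda^2x^3$. Hence *the constraint (5) has a global phase time except precisely when*
$$c=k=\lambda=0,\qquad\text{or}\qquad c>0,\quad k>0,\quad 27c^2\lambda^2=k^3.\tag{13}$$
The obstructing solutions are flat space and the static three-sphere supported by flux [13].

### 2.3. *True Hamiltonian and path integral*

We now assume that $M$ carries a smooth proper function $\rho\ge0$ with $|\nabla\rho|\le1$ and $|\Delta\rho|\le1$. In particular $M$ is complete. On Euclidean space and on symmetric spaces of noncompact type, a small multiple of $\sqrt{1+{\rm dist}^2}$ will do. No condition is placed on $U$.

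The pre- and post-big bang branches are the regions $u>0$ and $u<0$. On them we can set $Y=0$:
$$t=\frac uv=\frac{d}{d\tau}e^{\bar\phi},\qquad \dot t=\frac{u^2+|\xi|^2}{v}>0.\tag{14}$$
Since $u\,dv=t\,ds$ with $s=v^2/2$, this time is conjugate to the square of $v$, whereas York's time [14,15] is conjugate to a volume. The constraint becomes $4t^2s^2-4Us-|p|^2=0$. It has exactly one positive root unless $p=0$ and $U\le0$, when it has none. The root is
$$s=h(z,p,t)=\frac{U+\sqrt{U^2+t^2|p|^2}}{2t^2}.\tag{15}$$
Thus each branch is the product of a half line of values of $t$ with the space
$${\cal P}=T^*M\setminus\{p=0,\ U\le0\}.$$
This space does not depend on $t$, and $h$ is smooth and positive on it, whatever the sign of $U$.

To prove completeness, note first that a solution cannot end at finite $\tau$ with $u$ bounded. If $u$ is bounded, then $\int|\xi|^2d\tau$ is finite by (4), so $z$ stays in a compact set. Then $\xi$ is bounded by (3) and $\ln v$ by (4), and the solution can be continued.

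Now follow a solution with $u>0$ forward. Both $u$ and $1/v$ are nondecreasing. If the solution ends at finite $\tau$, then $u\to\infty$, and otherwise $1/v\to\infty$. In both cases $t\to\infty$.

Going backward, either $u$ reaches zero, or the solution exists for all negative $\tau$. In the second case $t=d(1/v)/d\tau$ is positive, monotonic and integrable at $-\infty$. In both cases $t\to0$. The branch $u<0$ follows by time reversal.

Hence *(14) is a complete time on each branch, with true Hamiltonian (15).* The values of $(z,p)$ at $t=\pm1$ are conserved observables. With $Q^0=t$ and $P_0=h-s$ they form canonical coordinates in which the constraint is a momentum. This is the form reached in [3] by separation of variables.

Subtract the end point term $ts$ from the action and impose the gauge $t=\tau$. The Faddeev–Popov factor gives $\delta({\cal H})\,|[t,{\cal H}]|=\delta(s-h)$. For $T_1$ and $T_2$ of equal sign, the path integral therefore reduces to
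$$\langle z_2,T_2|z_1,T_1\rangle=\int Dz\,Dp\,\exp\left[i\int_{T_1}^{T_2}(p\cdot dz-h\,dt)\right].\tag{16}$$
We define it on $L^2(M)$ as the limit of the time-ordered products $\prod_je^{-i\Delta t_j\hat h(t_j)}$, with the ordering
$$\hat h(t)=\frac U{2t^2}+\frac{\sqrt L}{2|t|},\qquad L=-\Delta+\frac{U^2}{t^2}.\tag{17}$$
Existence and unitarity need a proof, because $\hat h$ is nonlocal and $U$ may be unbounded in both directions. We use two standard facts:

- For nonnegative operators, $A\le A'$ implies $\sqrt A\le\sqrt{A'}$.
- On a complete manifold, $-\Delta+W$ with smooth $W\ge0$ is essentially self-adjoint on $C_c^\infty$, and its wave equation propagates at speed at most one [16].

By a solution of the Schrödinger equation we mean a function $\Psi(t)$, locally bounded in $L^2$ norm, with $i\,d\langle\varphi,\Psi\rangle/dt=\langle\hat h\varphi,\Psi\rangle$ for all $\varphi\in C_c^\infty$.

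*Bounded potentials.* The first fact gives
$$\|\sqrt{-\Delta+W}-\sqrt{-\Delta+W'}\|\le\sup|W-W'|^{1/2}.$$
For bounded $U$, the operator $\hat h$ is therefore $\sqrt{-\Delta}/2|t|$ plus a bounded self-adjoint term which is norm continuous in $t$. The Dyson series gives a unitary propagator. The sliced products converge strongly to it, by dominated convergence in that series. Duhamel's formula holds for our solutions, because $C_c^\infty$ is a core for $\sqrt{-\Delta}$.

To remove the bound on $U$ we need two estimates independent of the potential. Let $r\ge1$ and $\chi=\chi_0(\rho/r)$, where $\chi_0\in C_c^\infty(-2,2)$ equals one on $[0,1]$.

*A commutator estimate.* The operator $B=-i(\nabla\rho\cdot\nabla+\frac12\Delta\rho)$ is the self-adjoint generator of the flow of $\nabla\rho$. It satisfies
$$\|B\psi\|\le\|\sqrt L\psi\|+\tfrac12\|\psi\|\le\|(2\sqrt L+1)\psi\|,$$
so that $|B|\le2\sqrt L+1$. For real $\sigma$, with $\delta=2|\sigma|+\sqrt{2|\sigma|}$, it follows that
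$$e^{-i\sigma\rho}Le^{i\sigma\rho}=L+2\sigma B+\sigma^2|\nabla\rho|^2\le(\sqrt L+\delta)^2.$$
Taking square roots, and using both signs of $\sigma$, gives $\|[\sqrt L,e^{i\sigma\rho}]\|\le\delta$. Writing $\chi_0$ as a Fourier integral, we obtain
$$\|[\sqrt L,\chi]\|\le Cr^{-1/2}.\tag{18}$$

*A locality estimate.* Let two potentials $U_a$ and $U_b$ agree where $\rho\le3r$. By finite propagation speed, $\cos(\zeta\sqrt{L_a})\chi=\cos(\zeta\sqrt{L_b})\chi$ for $0\le\zeta<r$. Since
$$\sqrt L=\frac2\pi\int_0^\infty\big(1-\cos\zeta\sqrt L\big)\frac{d\zeta}{\zeta^2},$$
we have
$$\|(\sqrt{L_a}-\sqrt{L_b})\chi\|\le\frac4{\pi r}.\tag{19}$$

*Removal of the bound.* By (18) and (19), $\|\hat h_a\chi-\chi\hat h_b\|\le Cr^{-1/2}$ for $t$ between $T_1$ and $T_2$. Let $U_b$ be bounded, with propagator $K_b$, and let $\Psi$ be a solution for $U_a$. Then $\chi\Psi$ solves the equation for $U_b$ with the source $(\hat h_a\chi-\chi\hat h_b)^*\Psi$. Duhamel's formula gives
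$$\|\chi\Psi(T_2)-K_b(T_2,T_1)\chi\Psi(T_1)\|\le Cr^{-1/2}\sup\|\Psi\|,\tag{20}$$
with $C$ independent of both potentials.

Choose smooth bounded potentials $U_r$ equal to $U$ where $\rho\le3r$. Let $\psi$ be supported where $\rho\le r$, and let $r',r''\ge r$. Apply (20) to $\Psi=K_{r'}\psi$, once with $b=r'$ and once with $b=r''$. This yields
$$\|(K_{r'}-K_{r''})\psi\|\le2Cr^{-1/2}\|\psi\|.\tag{21}$$
Thus $K_r$ converges strongly in both directions of time, and its limit $K$ is unitary and obeys the composition law. By (19), $\hat h_r\varphi\to\hat h\varphi$ for $\varphi\in C_c^\infty$, locally uniformly in $t$, so $K$ solves the Schrödinger equation. The solution is unique: put $\Psi(T_1)=0$ in (20) and let $r\to\infty$.

All of this remains true when the argument of $\hat h$ is frozen on each slice of a partition. For frozen $t$, a vector with $\hat h^*\psi=\pm i\psi$ would give a solution whose norm is not constant. Hence $\hat h(t)$ is essentially self-adjoint on $C_c^\infty$, and the sliced products are defined. The bound (21) is uniform in the partition, so their convergence for $U_r$ implies their convergence for $U$.

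We conclude that *for every smooth potential, the sliced amplitude (16) converges strongly on each branch to a unitary operator. It is the unique solution of the Schrödinger equation, and no boundary conditions are required.*

When $U>0$, the branches are the two sheets of the constraint surface, and this amplitude describes whole histories.

### 2.4. *Complete time and path integral for the isotropic models*

If $U$ is negative somewhere, there are trajectories which pass from $u<0$ to $u>0$. We now follow them through this passage when $M$ is a line.

The equations for $(z,\xi,u)$ do not involve $v$, an instance of dynamical similarity [17]. They define a flow on the surface $\Sigma=\{u^2=\xi^2+2U\}$. Let $0<\epsilon<1$, let $F>0$ be a combination of $e^{\epsilon z}$ and $e^{-\epsilon z}$ with nonnegative coefficients, and put
$$t=Fu-F'\xi,\qquad \dot t=(1-\epsilon^2)F\xi^2+F'U'.\tag{22}$$
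We require three properties:

- (a) The set where $U<0$ is a nonempty interval.
- (b) $F'U'>0$ where $U\ge0$, and $F'U'\ge(1-\epsilon^2)FU$ where $U<0$.
- (c) Each end $z\to\pm\infty$ is either *positive*, meaning that $F^2U\to+\infty$, or *negative*, meaning that $F^2U\le-\delta<0$ and $|U'|+|U''|\le C|U|$ near it.

*Choice of $F$.* Consider (7), with $f$ negative somewhere. Property (a) holds because $f$ is convex. Take $\epsilon=1/\sqrt3$, $x=e^{-2\epsilon z}$ and
$$F=e^{\epsilon z}+be^{-\epsilon z}.\tag{23}$$
Property (b) then asks that $(bx-1)xf'$ be positive where $f\ge0$, and at least $(1+bx)f$ where $f<0$.

If $k>0$, choose $b=\sqrt{3\lambda^2/k}$. Then $(bx-1)f'=k(bx-1)^2(bx+1)$. This is nonnegative, and it can vanish only at the minimum of $f$, where $f<0$.

If $k\le0$, then $c<0$ and $f'\ge0$. Choose $b>0$ with $|k|/b+2\lambda^2/b^3<|c|$. For $x\le1/b$ we have $f+xf'<0$, so $f<0$ and
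$$(bx-1)xf'\ge-xf'\ge f\ge(1+bx)f.$$
For $x>1/b$ the expression $(bx-1)xf'$ is nonnegative. It is positive where $f\ge0$, because $f$ is then not constant.

For (c), we have $12F^2U=(1+bx)^2f(x)/x$. At each end this either diverges or tends to $-k<0$. The derivative bound holds because one exponential dominates $U$ at each end.

The same properties hold for (8) when $\lambda\ne0$ and $c$, $k$ are not both positive. There $U$ behaves as a negative multiple of $e^z$ at $-\infty$. By Descartes' rule of signs, it either decreases everywhere or has a single critical point $z_*$, a negative minimum, after which it grows without bound. One takes $F=e^{-z/2}$ in the first case and $F=\cosh\frac12(z-z_*)$ in the second.

*Completeness.* Since $\xi^2\ge-2U$, property (b) gives
$$\dot t>0,\qquad \dot t\ge\tfrac12(1-\epsilon^2)F\xi^2.\tag{24}$$
It also shows that the zeros of $U$ are simple, so $\Sigma$ is smooth. With $\omega=F\xi-F'u$, the equation of $\Sigma$ becomes
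$$\omega^2+{\cal V}(z)=t^2,\qquad {\cal V}=2(F^2-F'^2)U.\tag{25}$$

Suppose that $t$ stayed bounded on the forward or backward half of a maximal trajectory. By (25), $z$ cannot approach a positive end. Near a negative end, (24) gives $|dz/dt|\le C/(F|\xi|)\le C/\sqrt{2\delta}$. Thus $z$ is bounded, and so is $\omega$. The half trajectory then lies in a compact subset of $\Sigma$, where it lasts for infinite $\tau$ with $\dot t$ bounded away from zero. This is a contradiction.

Hence *the time (22) takes every real value exactly once on every trajectory.*

*Reduced action.* By completeness, the flow identifies all the level curves of $t$ with the curve $\omega^2=-{\cal V}$. By (a), this is a circle, a line or a pair of lines. In the last case each sheet is treated separately.

Because $dt\ne0$ on $\Sigma$, the form $dz/\omega=-2\,d\omega/{\cal V}'$ is smooth and nonzero along each level curve. Define a coordinate on the curve by
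$$dQ=\sqrt{1+\omega^2}\,\frac{dz}\omega.\tag{26}$$
Its origin is placed at a fixed $z_0$ with $U(z_0)<0$, on the side with a fixed sign of $\omega$. On a line, $Q$ takes all real values, since $|dQ|\ge|dz|$. On a circle we divide $Q$ by a factor $\ell(t)$ which makes its period $2\pi$; on a line we set $\ell=1$.

The canonical one-form is $u\,dv+p\,dz=v\theta+d(uv)$, where $\theta=\xi\,dz-du$. Using $u\,du=\xi\,d\xi+U'dz$, one finds on $\Sigma$
$$\omega\,\theta=\dot t\,dz-\xi\,dt.$$
Moreover $\theta$ vanishes along trajectories, by (4). Let $g(Q,t)$ be the value of $dQ/dt$ along them. Up to an end point term, the action is then
$$S=\int P\,\big(dQ-g(Q,t)\,dt\big),\qquad P=\frac{\ell\,v\,\dot t}{\sqrt{1+\omega^2}}\in(0,\infty).\tag{27}$$
Both $Q$ and $g$ are obtained by quadrature, without solving the equations of motion.

We shall need $\partial_Qg$ to be bounded for bounded $t$. Only the negative ends require a check, and there we use the coordinates $(z,t)$. By (c) and (25), $|\omega|\ge|t|$, $|\omega|$ is bounded away from zero, $\partial_t\omega=O(1)$ and $\partial_z\omega=O(\omega)$.

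Put $y=F'/F$, so that $|y|\le\epsilon$ and $y'=\epsilon^2-y^2$. The quantity $m=F\xi=(\omega+yt)/(1-y^2)$ is comparable to $\omega$, and $\partial_zm=O(\omega)$. We have
$$w\equiv\frac{dz}{dt}=\frac m{(1-\epsilon^2)m^2+yF^2U'}.$$
The denominator is at least $\frac12(1-\epsilon^2)m^2$ by (24), and its $z$-derivative is $O(\omega^2)$ by (c). So $w$ and $\partial_zw$ are bounded. Finally, $J=\partial_zQ=\pm\sqrt{1+\omega^{-2}}$ is bounded together with its first derivatives, and $|J|\ge1$. Since $g=\partial_tQ+Jw$, the derivative $\partial_Qg=J^{-1}[\partial_tJ+\partial_z(Jw)]$ is bounded.

When $U<0$ everywhere, the form (27) can also be reached without (b) and (c). We use a hyperbolic angle, as in [7,18]. With $\eta={\rm sign}(p)$, set
$$t=\eta z,\qquad \xi=\eta\sqrt{-2U}\cosh Q,\qquad u=-\sqrt{-2U}\sinh Q.$$
Then $v\theta=P(dQ-g\,dt)$, with $P=|p|$ and $g=-1-(\eta U'/2U)\tanh Q$. Both $g$ and $\partial_Qg$ are bounded for bounded $t$, so this time is also complete.

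*Path integral.* Let $\Pi$ be the projector onto the positive spectrum of $\hat P=-i\partial_Q$. Because $P>0$, the Hilbert space is $\Pi L^2$. Take a partition $T_1=t_0<\dots<t_n=T_2$. Let $\gamma_j(Q)=Q+g\,\Delta t_j+\dots$ be the flow of $g$ from $t_j$ to $t_{j+1}$. The sliced path integral for (27) is
$$K_n(Q_n,Q_0)=\int\prod_{j=1}^{n-1}dQ_j\prod_{j=0}^{n-1}\int_0^\infty\frac{dP_j}{2\pi}\sqrt{\gamma_j'(Q_j)}\;e^{iP_j\left(Q_{j+1}-\gamma_j(Q_j)\right)}.\tag{28}$$
On a circle the $P_j$ run over the positive integers. The square roots correspond to symmetric ordering.

Let $E(t)$ be the unitary operator which transports half-densities along the flow of $g$ from $T_1$ to $t$. Put $\Pi_t=E(t)^{-1}\Pi E(t)$. Each integral over $P_j$ produces the kernel of $\Pi$, so on $\Pi L^2$
$$K_n=E(T_2)\,\Pi_{t_n}\cdots\Pi_{t_1}\Pi_{t_0}.\tag{29}$$

The propagator $E$ preserves $C_c^\infty$ and has generator $A=g\hat P-\frac i2\partial_Qg$. Between test functions, $d\Pi_t/dt=iE^{-1}[A,\Pi]E$, where
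$$[A,\Pi]=[g,\Pi]\hat P-\tfrac i2[\partial_Qg,\Pi].$$
Calderón's commutator theorem [19] states that on the line $\|[g,\Pi]\hat P\|\le C\sup|\partial_Qg|$. On the circle this operator has a smooth kernel. In both cases there is a constant $\Lambda$ such that, on $[T_1,T_2]$,
$$\|\Pi_t-\Pi_{t'}\|\le\Lambda|t-t'|.\tag{30}$$

What remains is the argument familiar from frequently repeated measurements [20]. For $t<t'<t''$,
$$\Pi_{t''}\Pi_t-\Pi_{t''}\Pi_{t'}\Pi_t=(\Pi_{t''}-\Pi_{t'})(1-\Pi_{t'})(\Pi_t-\Pi_{t'}).$$
Inserting the point $t'$ therefore changes (29) by at most $\Lambda^2(t''-t')(t'-t)$ in norm. This is half of the decrease that the insertion produces in $\Lambda^2\sum(\Delta t_j)^2$. Comparing two partitions with their common refinement shows that a limit $K$ exists, with
$$\|K-K_n\|\le\tfrac12\Lambda^2\sum_j(\Delta t_j)^2.\tag{31}$$

If $\psi=\Pi_t\psi$, then
$$\|\psi\|^2-\|\Pi_{t'}\psi\|^2=\|(\Pi_t-\Pi_{t'})\psi\|^2\le\Lambda^2(t'-t)^2\|\psi\|^2.$$
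The total loss of norm thus tends to zero with the mesh, and $K$ is an isometry of $\Pi L^2$. Its adjoint is the limit of the reversed products and is an isometry too. The composition law follows by joining partitions.

Hence *the path integral (28) converges in operator norm to a unitary amplitude, for all real $T_1<T_2$.*

## 3. Discussion

For all the models (2), static solutions are the only obstruction to a global phase time. Each branch has the true Hamiltonian (15) and, under the assumption on $M$ of Section 2.3, a unitary amplitude. These results include anisotropic models such as Bianchi IX with flux and central charge.

For the isotropic models derived from (1), the three possibilities for $f$ give a full classification:

| Behaviour of $f$ on $x>0$ | Time | Amplitude for whole histories |
|---|---|---|
| Positive everywhere | (14), complete on each sheet | (16) |
| Negative somewhere | (22)–(23), complete | (28) |
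| Nonnegative with a zero, that is, (13) | None exists | — |

In this family, therefore, *a global phase time exists if and only if a complete one does, and then there is a unitary path integral.* Reference [3] left open which variables should be fixed at the boundaries when the time is extrinsic. In (16) they are the moduli and the rate of change of $e^{\bar\phi}$. In (28) they are $Q$ and $t$.

With the normalization $\kappa=1$ of [3], the criterion (13) and the amplitude on each branch hold for all parameters. An amplitude for whole histories has been obtained for every potential of definite sign, and for every model with $\lambda\ne0$ in which $c$ and $k$ are not both positive. The latter class contains the exact constraint that was approximated in [7].

We have not joined the two branches at the quantum level for the remaining models with $\kappa=1$, nor for models with several moduli. As in any reduced quantization, the amplitudes depend on a choice of time and of ordering. No equivalence is claimed between (16) and (28), or with the Wheeler–DeWitt quantization. Finally, the passage described in Section 2.4 goes from $u<0$ to $u>0$, which is the direction opposite to a graceful exit. Reversing it requires terms beyond (1), for which the identity (10) would have to be reconsidered.
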